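\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{thm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\qf}{\mathfrak{q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{The simple loop conjecture over global fields}
\author{Claude}
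\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct noninjective representations of closed surface groups into $\SL_2(\Q)$ under which every essential simple closed curve has infinite order. We do the same over every field that is not algebraic over a finite field and, in genus at least three, inside every $S$-arithmetic group of type $\SL_2$ and rank at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:1}
\subsection{\unskip}
This paper concerns the simple loop conjecture for representations with arithmetic coefficients. Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\geq2$. A group $G$ is said to satisfy the \emph{simple loop conjecture} if, for every such $\Sigma$, each noninjective homomorphism $\pi_1\Sigma\to G$ has an essential simple closed curve in its kernel. Let us call a homomorphism \emph{simply faithful} if it sends every essential simple closed curve to an element of infinite order. A noninjective simply faithful representation into $\SL_2(F)$ refutes the conjecture both for $\SL_2(F)$ and for $\PSL_2(F)$. Our first result determines the fields over which such representations exist.

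\begin{theorem}\label{theorem1}
Let $F$ be a field. There is a noninjective simply faithful representation $\pi_1\Sigma\to\SL_2(F)$ if and only if $F$ is not algebraic over a finite field.
\end{theorem}

In particular, the simple loop conjecture is false for $\SL_2(\Q)$, and hence for $\SL_2$ over every number field.

Gabai \cite{gabai} proved the conjecture for surface groups. For fundamental groups of orientable three-manifolds it is a longstanding problem \cite[Problem 3.96]{kirby}. It is known for Seifert fibered spaces \cite{hass}, graph manifolds \cite{rw} and Sol manifolds \cite{zemke}, and is open for hyperbolic manifolds. With the last case in mind, Minsky \cite{minsky} asked whether it holds for $\PSL_2(\C)$. Cooper and Manning \cite{cm} showed that it does not. Louder \cite{louder} and Calegari \cite{calegari} gave counterexamples which factor through limit groups, and Mann \cite{mann} gave explicit ones in $\PSL_2(\R)$.

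Those representations are obtained from a generic choice over an uncountable field, or from transcendental parameters. This is how they avoid the countably many subvarieties on which some simple closed curve is killed. Such arguments leave open whether there are counterexamples over $\overline\Q$, and we know of none in the literature. Algebraic coefficients are the ones relevant to hyperbolic three-manifolds of finite volume, whose groups lie in $\PSL_2(\overline\Q)$.

\subsection{Main results}
Our representations are obtained by cutting a flat bundle along disjoint curves and regluing it by elements of the centralizers of their monodromies. Dehn twists alter these gluing elements only by powers of the monodromies. We choose the gluing elements so that no such alteration brings them close to the identity in all completions of the ground field at once. Each simple closed curve that crosses the cuts is then detected by ping-pong in some completion. Section \ref{sect:2} sets up the regluing and the ping-pong.

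In Section \ref{sect:3}, we cut along a pants decomposition and use a single nonarchimedean place. This gives Theorem \ref{theorem1}, together with the following sharper statement in characteristic zero.

\begin{theorem}\label{theorem2}
For every prime $p$ and integer $k\geq0$, there is a noninjective representation $\pi_1\Sigma\to\SL_2(\Z[1/p])$ under which every essential closed curve with at most $k$ self-intersections has infinite order.
\end{theorem}

That construction needs denominators. In Section \ref{sect:4}, we remove this need by cutting along one curve and using two places, the choice between them depending on the simple closed curve to be detected. Let $K$ be a global field, let $S$ be a nonempty finite set of places containing the archimedean ones, and let $\Ocal_S$ be the ring of $S$-integers. Let $B$ be a quaternion algebra over $K$, possibly $M_2(K)$, and let $B^1$ be its group of elements of reduced norm one. A subgroup $\Lambda\leq B^1$ is \emph{$S$-arithmetic} if it is commensurable with the norm one group of an $\Ocal_S$-order. Its \emph{rank} is the number of places in $S$ at which $B$ splits.

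\begin{theorem}\label{theorem3}
Let $\Lambda\leq B^1$ be an $S$-arithmetic group of rank at least two. If $g\geq3$, there is a noninjective simply faithful homomorphism $\pi_1\Sigma\to\Lambda$.
\end{theorem}

The theorem applies to every finite index subgroup of $\SL_2(\Ocal_S)$ as soon as $\Ocal_S^\times$ is infinite, for instance when $\Ocal_S=\Z[\sqrt2]$. It also applies to the quaternionic lattices in products of two trees. Taking Hamilton's quaternions and $S=\{\infty,3,5\}$, one gets counterexamples in $\SO_3(\Q)$. Among torsion-free groups of this type over number fields, only the three-manifold groups remain undecided.

\begin{corollary}\label{corollary4}
Let $K$ be a number field, and let $\Lambda\leq B^1$ be a torsion-free $S$-arithmetic group. Exclude the case where $\Lambda$ has rank one and the split place is complex, in which $\Lambda$ is the group of a hyperbolic three-manifold. Then $\Lambda$ satisfies the simple loop conjecture if and only if its rank is at most one.
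\end{corollary}

In Section \ref{sect:5}, we write out an example in genus two and indicate the limits of the method.

\subsection{Remarks on related work}
Proving nontriviality of words by ping-pong at a well-chosen place goes back to Tits \cite{tits}. The representations in Theorem \ref{theorem2} are a folded variant, with rational parameters, of Kra's plumbing construction \cite{kra}. Our estimate for them is a $p$-adic relative of the leading term formula of Maloni and Series \cite{ms} for traces of simple curves. In Section \ref{sect:4}, we combine noninjective maps of subsurfaces to free groups with a twist along their boundary, an approach that is close to \cite{louder} and \cite{calegari}. Lemma \ref{substitution} is a form of Baumslag's lemma \cite{baumslag}, applied to a word that blocks simple arcs in the way that the words of \cite{minsky2} block primitive elements. The comparison of twisting numbers of disjoint arcs in Lemma \ref{descent} is also classical; see \cite{minsky3}.

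Fisher, Larsen, Spatzier and Stover \cite{flss} asked whether $\pi_1\Sigma$ has a faithful representation into $\mathrm{PGL}_2$ over a global function field. Theorem \ref{theorem1} shows that simple closed curves pose no obstruction to this, but it does not answer their question.

\section{Background}\label{sect:2}
This section fixes our terminology and records the two tools used in all of the proofs.

\subsection{Surfaces}\label{sect:2.1}
A closed curve is \emph{essential} if it is not null-homotopic. An \emph{arc} in a compact surface has its endpoints on the boundary. Unless we say otherwise, homotopies may slide the endpoints along the boundary. An arc is \emph{essential} if it is not homotopic into the boundary. Given a union $C$ of disjoint simple closed curves on $\Sigma$, we write $\Sigma|C$ for the surface cut along $C$. We refer to \cite{fm} for the basic facts on curves and arcs.

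Let $Q$ be a compact connected surface, not necessarily orientable, with boundary circles $\partial_1,\dots,\partial_n$. Choose a short interval $I_i\subset\partial_i$, and join it to the base point by a path. This determines boundary loops $\gamma_i\in\pi_1Q$, and an arc from $I_i$ to $I_j$ determines an element $u\in\pi_1Q$. The homotopy class of an arc from $\partial_i$ to $\partial_j$ is recorded by the double coset $\langle\gamma_i\rangle u\langle\gamma_j\rangle$. We say that such an arc has \emph{type} $(i,u,j)$. It is essential unless $i=j$ and $u\in\langle\gamma_i\rangle$.

\subsection{Twisted representations}\label{sect:2.2}
By a \emph{fold} we mean a map $f:\Sigma\to Q$ such that $C=f^{-1}(\partial Q)$ is a union of disjoint essential simple closed curves, each mapped homeomorphically to a boundary circle, and such that $\Sigma|C\to Q$ is a covering. We fix a co-orientation of $C$.

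Let $\psi:\pi_1Q\to G$ be a homomorphism, and let $z=(z_1,\dots,z_n)$, where $z_i\in G$ commutes with $\psi(\gamma_i)$. Pull back the flat $G$-bundle of $\psi$ to $\Sigma$. Then $z_i$ defines an automorphism of its restriction to each component of $C$ over $\partial_i$. We cut along $C$, reglue by these automorphisms, and write
$$\rho=\rho_{\psi,z}:\pi_1\Sigma\to G$$
for the resulting monodromy. On each component of $\Sigma|C$, it is conjugate to $\psi\circ f_*$.

Suppose that a closed curve $\delta$ is transverse to $C$ and is cut by it into arcs $\delta_1,\dots,\delta_r$, with $r\geq1$. After an isotopy, all the crossings lie over the intervals $I_i$. Let $u_j\in\pi_1Q$ be the element given by $f(\delta_j)$. Suppose that the crossing at the end of $\delta_j$ lies over $\partial_{i_j}$ and has sign $\epsilon_j=\pm1$. Then, with $\sim$ denoting conjugacy,
\begin{equation}\label{eq:word}
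\rho(\delta)\sim\psi(u_1)\,z_{i_1}^{\epsilon_1}\,\psi(u_2)\,z_{i_2}^{\epsilon_2}\cdots\psi(u_r)\,z_{i_r}^{\epsilon_r}.
\end{equation}

\subsection{Dynamics on the projective line}\label{sect:2.3}
We use ping-pong in the following form.

\begin{lemma}\label{pingpong}
Let a group act on a set $Z$, and let $w=v_1y_1\cdots v_ry_r$ be a product of its elements, with $r\geq1$. Suppose that subsets $U_1,\dots,U_r$ and $U_0=U_r$ of $Z$ satisfy
$$v_jU_j\cap U_{j-1}=\emptyset\quad\text{and}\quad y_j(Z\setminus U_j)\subsetneq U_j$$
for all $j$. Then $w$ has infinite order.
\end{lemma}

\begin{proof}
The element $v_jy_j$ maps $Z\setminus U_j$ onto a proper subset of $Z\setminus U_{j-1}$. So $w$, and each of its positive powers, maps $Z\setminus U_r$ onto a proper subset of itself.
\end{proof}

Let $\K$ be a local field, and give $\P^1=\P^1(\K)$ the chordal metric. An element of $\SL_2(\K)$ is \emph{loxodromic} if it has eigenvalues $\lambda^{\pm1}\in\K$ with $|\lambda|\neq1$. The second hypothesis of Lemma \ref{pingpong} will come from one of two observations.
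\begin{enumerate}
\item[(L)] Let $U$ be a neighborhood of a pair of distinct points of $\P^1$. If $y\in\SL_2(\K)$ fixes both points and its eigenvalues $\lambda^{\pm1}$ have $\bigl|\log|\lambda|\bigr|$ sufficiently large, then $y^{\pm1}(\P^1\setminus U)\subsetneq U$.
\item[(U)] Let $N\neq0$ be nilpotent, and let $U$ be a neighborhood of the point $\ker N\in\P^1$. If $y=1+tN$ with $|t|$ sufficiently large, then $y^{\pm1}(\P^1\setminus U)\subsetneq U$.
\end{enumerate}
Both are clear in a coordinate where $y$ is $x\mapsto\lambda^2x$ or $x\mapsto x+t$. The inclusions are proper because the images omit the fixed points.

A sequence in $\SL_2(\K)$ \emph{contracts from $x^-$ to $x^+$} if it converges to the constant $x^+$ uniformly on compact subsets of $\P^1\setminus\{x^-\}$. Let $H$ be a free group of finite rank, and let $\partial H$ be its boundary, the space of infinite reduced words. Call $\iota:H\to\SL_2(\K)$ a \emph{Schottky representation} if there is an equivariant injection $\xi:\partial H\to\P^1$ with the following property: whenever $w_n\to\alpha\in\partial H$ and $w_n^{-1}\to\beta\in\partial H$, the sequence $\iota(w_n)$ contracts from $\xi(\beta)$ to $\xi(\alpha)$. In that case, $\iota(w)$ is loxodromic with fixed points $\xi(w^{\pm\infty})$ for every $w\neq1$.

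\begin{lemma}\label{schottky}
For $1\leq i\leq r$, let $(g_{i,n})_n$ contract from $x_i^-$ to $x_i^+$, where the $2r$ points $x_i^\pm$ are distinct. For large $n$, the elements $g_{1,n},\dots,g_{r,n}$ define a Schottky representation of the free group of rank $r$.
\end{lemma}

\begin{proof}
This is the classical construction. Take disjoint closed balls $D_i^\pm$ about the points $x_i^\pm$. For large $n$, the element $g_{i,n}^{\pm1}$ maps the complement of $D_i^\mp$ into $D_i^\pm$, and is $\frac12$-Lipschitz on that complement. To a reduced word of length $m$, attach the image of the ball of its last letter under the preceding letters. These sets have diameter $O(2^{-m})$, are nested along an infinite word, and are disjoint for distinct words of the same length. Their intersections define $\xi$. If $w=w'w''$ is reduced, then $w$ maps the complement of the set attached to $(w'')^{-1}$ into the set attached to $w'$. This gives the convergence property.
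\end{proof}

\section{Twisting at one place}\label{sect:3}
In this section, we prove Theorems \ref{theorem1} and \ref{theorem2}. At a nonarchimedean place, an element of infinite order can generate a bounded group and yet have an unbounded centralizer. The gluing elements can then be moved far away by an amount that Dehn twists cannot undo.

\subsection{Pairs of pants}\label{sect:3.1}
Let $P$ be a pair of pants. Take the three paths of Section \ref{sect:2.1} to form an embedded tripod, so that $\pi_1P=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3\rangle$. The essential simple arcs in $P$ have the types
\begin{equation}\label{eq:types}
(i,1,j)\quad\text{and}\quad(i,\gamma_j^{\pm1},i),\qquad i\neq j.
\end{equation}
More generally, arcs with at most $k$ self-intersections have only finitely many types. Indeed, such an arc in general position forms, with $\partial P$, a graph with boundedly many vertices and edges. There are finitely many such graphs up to homeomorphism of $P$, and finitely many homeomorphisms of $P$ up to isotopy.

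There is a fold $f:\Sigma\to P$ in every genus $g\geq2$. Take copies $P_l$ of $P$ indexed by $l\in\Z/(2g-2)$. Using the identity map, glue $P_l$ to $P_{l+1}$ along $\partial_3$ when $l$ is even, and along $\partial_1\cup\partial_2$ when $l$ is odd. Orienting the copies alternately, we obtain a closed connected oriented surface of Euler characteristic $2-2g$. The system $C$ is a pants decomposition of it.

\begin{proposition}\label{oneplace}
Let $\K$ be a nonarchimedean local field with ring of integers $\Ocal$, and let $\psi:\pi_1P\to\SL_2(\Ocal)$. For $i=1,2,3$, let $\Phi_i\subset\P^1$ be a nonempty finite set fixed by $\psi(\gamma_i)$. Let $\Tcal$ be a finite set of types such that
$$\psi(u)\Phi_j\cap\Phi_i=\emptyset\quad\text{for all }(i,u,j)\in\Tcal.$$
Then there are neighborhoods $U_i$ of $\Phi_i$ with the following property. Suppose that $z_i\in\SL_2(\K)$ commutes with $\psi(\gamma_i)$ and that $z_i^{\pm1}(\P^1\setminus U_i)\subsetneq U_i$. Then $\rho_{\psi,z}(\delta)$ has infinite order for every closed curve $\delta$ that is cut by $C$ into one or more arcs, all with types in $\Tcal$.
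\end{proposition}

\begin{proof}
Let $U_i$ be the $\eta$-neighborhood of $\Phi_i$, with $\eta$ so small that $\psi(u)U_j\cap U_i=\emptyset$ for the finitely many $(i,u,j)\in\Tcal$. The group $\SL_2(\Ocal)$ acts on $\P^1$ by isometries, so $\psi(\gamma_i)$ preserves $U_i$. Hence
$$\psi(\gamma_i^mu\gamma_j^{m'})U_j\cap U_i=\emptyset$$
for all integers $m$ and $m'$. Lemma \ref{pingpong} now applies to the product \eqref{eq:word}.
\end{proof}

\subsection{Proofs of Theorems \ref{theorem2} and \ref{theorem1}}\label{sect:3.2}
We use unipotent boundary monodromy in characteristic zero. In positive characteristic, where unipotent elements have finite order, we use semisimple monodromy instead.

\begin{thm}{\ref{theorem2}}
For every prime $p$ and integer $k\geq0$, there is a noninjective representation $\pi_1\Sigma\to\SL_2(\Z[1/p])$ under which every essential closed curve with at most $k$ self-intersections has infinite order.
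\end{thm}

\begin{proof}
Consider the nilpotent matrices
\begin{equation}\label{eq:nil}
N_1=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad
N_2=\begin{bmatrix}0&0\\-1&0\end{bmatrix},\quad
N_3=\begin{bmatrix}-1&1\\-1&1\end{bmatrix},
\end{equation}
whose kernels are the points $x_1=\infty$, $x_2=0$ and $x_3=1$. Put
$$\psi(\gamma_1)=1+2N_1,\quad\psi(\gamma_2)=1+2N_2,\quad\psi(\gamma_3)=-(1+2N_3).$$
The product of these three matrices is $1$. It is classical that $\psi$ induces an isomorphism from $\pi_1P$ to the level two congruence subgroup of $\PSL_2(\Z)$, and that the $x_i$ are inequivalent cusps with stabilizers $\langle\gamma_i\rangle$. Thus $\psi(u)x_j\neq x_i$ for the type $(i,u,j)$ of every essential arc.

Apply Proposition \ref{oneplace} with $\K=\Q_p$, with $\Phi_i=\{x_i\}$, and with $\Tcal$ the set of types of essential arcs having at most $k$ self-intersections. By (U), the elements $z_i=1+p^{-n}N_i$ satisfy its hypothesis for large $n$. The representation $\rho=\rho_{\psi,z}$ takes values in $\SL_2(\Z[1/p])$.

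Let $\delta$ be an essential closed curve with at most $k$ self-intersections. Passing to a root does not increase the self-intersection number, so we may assume that $\delta$ is not a proper power. Choose a hyperbolic metric in which $C$ is geodesic, and replace $\delta$ by its geodesic representative, which minimizes self-intersection \cite{fhs}. If $\delta$ lies in one pair of pants, then $\rho(\delta)$ has infinite order because $\psi$ is injective. Otherwise $C$ cuts $\delta$ into geodesic arcs. These are essential and have at most $k$ self-intersections, so $\rho(\delta)$ has infinite order by the proposition.

It remains to see that $\rho$ is not injective. Consider two pairs of pants adjacent along a curve over $\partial_3$. Their fundamental groups, based on that curve, are stabilizers of adjacent vertices in the tree dual to $C$. So they intersect in a cyclic group. Their images are, up to simultaneous conjugation, $\Delta=\psi(\pi_1P)$ and $z_3\Delta z_3^{-1}$. Now $\Delta$ has finite index in $\SL_2(\Z)$ and $z_3$ is rational. Hence the two images intersect in a finite index subgroup of $\Delta$, which is not cyclic.
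\end{proof}

\begin{thm}{\ref{theorem1}}
Let $F$ be a field. There is a noninjective simply faithful representation $\pi_1\Sigma\to\SL_2(F)$ if and only if $F$ is not algebraic over a finite field.
\end{thm}

\begin{proof}
If $F$ is algebraic over a finite field, every element of $\SL_2(F)$ has finite order. Otherwise $F$ contains $\Q$ or a rational function field $K=\F_p(t)$. Theorem \ref{theorem2} covers the first case. In the second, define $\psi(\gamma_i)=A_i\in\SL_2(\F_p[t])$ by
$$A_1=\begin{bmatrix}t&-1\\1&0\end{bmatrix},\quad A_2=\begin{bmatrix}t+1&-1\\1&0\end{bmatrix},\quad A_3=(A_1A_2)^{-1}.$$
The matrix $A_2A_1^{-1}=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ has order $p$, so $\psi$ is not injective. Its only fixed point in $\P^1(\overline K)$ is $\infty$, which $A_1$ does not fix. Any two of the $A_i$ generate the image of $\psi$, so no two of them have a common fixed point.

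The traces of the $A_i$ are the nonconstant polynomials $t$, $t+1$ and $t^2+t-2$. Hence each $A_i$ has infinite order and distinct eigenvalues. The eigenvalues do not lie in $K$, as they would otherwise be units of $\F_p[t]$. So $E_i=K[A_i]$ is a separable quadratic field, and the fixed points of $A_i$ form a Galois conjugate pair $\Phi_i$.

We check that $\psi(u)\Phi_j\cap\Phi_i=\emptyset$ for the types \eqref{eq:types}. We have already seen that the $\Phi_i$ are disjoint. If $A_j^{\pm1}\Phi_i$ met $\Phi_i$ for some $j\neq i$, Galois conjugation would give $A_j\Phi_i=\Phi_i$. As $A_j$ fixes neither point, it would exchange them. It would then have trace zero, which it does not.

By the Chebotarev density theorem, some prime $\nu$ of $\F_p[t]$ splits in all three fields $E_i$. Then $\Phi_i\subset\P^1(K_\nu)$, and Proposition \ref{oneplace} applies with $\K=K_\nu$ and the types \eqref{eq:types}. Choose $e_i\in E_i^\times$ having different valuations at the two places over $\nu$. The element $e_i/\bar e_i$ lies in $\SL_2(K)$, commutes with $A_i$, and is loxodromic at $\nu$. By (L), sufficiently high powers $z_i$ of these elements satisfy the hypothesis of the proposition.

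An essential simple closed curve is either isotopic to a component of $C$, or is cut by $C$, in minimal position, into essential simple arcs. In both cases its image under $\rho_{\psi,z}$ has infinite order. Finally, $\rho_{\psi,z}$ is not injective because $\psi$ is not.
\end{proof}

\section{Twisting at two places}\label{sect:4}
\subsection{Overview}
The goal of this section is Theorem \ref{theorem3}, and we assume that $g\geq3$. We now cut along a single curve with loxodromic monodromy $h$. At any one place, some power of $h$ cancels most of the gluing element $z$. However, a simple closed curve winds around the cut by nearly the same amount at all of its crossings, so only one element $zh^m$ occurs in its monodromy (Section \ref{sect:4.2}). It is therefore enough that each $zh^m$ be far from the identity at one of two places. The kernel is supplied in Section \ref{sect:4.3} by a substitution which does not shorten simple arcs. We combine these ingredients in Section \ref{sect:4.4}, and find the required elements of $\Lambda$ in Section \ref{sect:4.5}.

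Let $Q$ be a disk with $g$ bands attached: two untwisted bands $a,b$ with interleaved ends, followed by half-twisted bands $c_1,\dots,c_{g-2}$. It has one boundary circle, and we take the base point in an interval $I\subset\partial Q$ lying on the disk. The group $\pi_1Q$ is free on the bands, and with suitable orientations the boundary loop is
$$\gamma=aba^{-1}b^{-1}c_1^2\cdots c_{g-2}^2.$$
The orientation double cover $Y$ of $Q$ is connected, has Euler characteristic $2-2g$, and has two boundary circles $\partial_+$ and $\partial_-$. Gluing these by the deck transformation, which reverses orientation, gives a closed orientable surface of genus $g$. We thus have a fold $f:\Sigma\to Q$ with $C$ connected and $\Sigma|C=Y$. We co-orient $C$ so that $\epsilon_j=\pm1$ in \eqref{eq:word} when $\delta_j$ ends on $\partial_\pm$.

\subsection{Descent by Dehn twists}\label{sect:4.2}
Say that an element of a free group \emph{avoids} a word $w$ if its reduced form contains neither $w$ nor $w^{-1}$ as a subword.

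\begin{lemma}\label{blocking}
The element of $\pi_1Q$ given by a simple arc in $Y$ with endpoints over $I$ avoids $a^2b^2$. So does any cyclically reduced word representing the image of a simple closed curve in $Y$.
\end{lemma}

\begin{proof}
The surface $Y$ consists of two disks and $2g$ bands. By an isotopy fixing the endpoints, remove all bigons between the arc and the co-cores of the bands. The bands that it then traverses spell a reduced word. Each lift of the band $a$ or $b$ has both ends on the same disk. A subword $(a^2b^2)^{\pm1}$ would therefore give two chords of one disk, the first joining the ends of the $a$-band and the second joining the ends of the $b$-band. These chords cross, contrary to simplicity. Closed curves are treated in the same way.
\end{proof}

\begin{lemma}\label{descent}
There is a subset $\Vcal=\Vcal^{-1}$ of $\pi_1Q\setminus\langle\gamma\rangle$ with the following properties.
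\begin{enumerate}
\item Every element of $\Vcal$ avoids $a^2b^2$.
\item The set $\Vcal$ does not accumulate at $\gamma^{\pm\infty}\in\partial\pi_1Q$.
\item Let $\delta\subset\Sigma$ be a simple closed curve which cannot be isotoped off $C$. There exist $m\in\Z$, elements $v_1,\dots,v_r\in\Vcal$ with $r\geq1$, and signs $\epsilon_j$ such that, for all $\psi$ and $z$,
$$\rho_{\psi,z}(\delta)\sim\psi(v_1)y^{\epsilon_1}\cdots\psi(v_r)y^{\epsilon_r},\quad\text{where }y=z\psi(\gamma)^m.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Give $Q$ a hyperbolic metric with geodesic boundary, so that its universal cover $\tilde Q$ is a convex subset of the hyperbolic plane. Let $L$ be the boundary line through the base point; its stabilizer is $\langle\gamma\rangle$. The other boundary lines are linearly ordered by their position between $\gamma^{-\infty}$ and $\gamma^{\infty}$. The element $\gamma$ preserves this order, and each of its orbits is unbounded in both directions. Fix one such line $L_0$. Let $\Vcal$ consist of those $v\notin\langle\gamma\rangle$ which avoid $a^2b^2$ and for which both $vL$ and $v^{-1}L$ lie in the interval $J=[\gamma^{-1}L_0,\gamma^2L_0]$. The lines in $J$ are contained in a half-plane whose closure misses the endpoints of $L$. This gives (1) and (2).

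For (3), put $\delta$ in minimal position with $C$, with all crossings over $I$. Its arcs $\delta_1,\dots,\delta_r$ in $Y$ are disjoint, simple and essential. In particular, the elements $u_j$ of \eqref{eq:word} do not lie in $\langle\gamma\rangle$.

Fix a sign $s$, and regard $\tilde Q$ as the universal cover of $Y$ in such a way that $L$ covers $\partial_s$. Consider all the arcs $\delta_j^{\pm1}$ which start on $\partial_s$. Let $\alpha$ and $\alpha'$ be lifts of two of them, starting in the lift of $I$ that contains the base point. They end on $uL$ and $u'L$, where $u$ and $u'$ are the corresponding elements $u_j^{\pm1}$. The arcs $\gamma^{-1}\alpha$, $\alpha'$ and $\gamma\alpha$ are disjoint, and they leave $L$ in this order. Hence
$$\gamma^{-1}uL\leq u'L\leq\gamma uL.$$
Fix $\alpha$, and choose $m_s$ with $\gamma^{-m_s}uL\in[L_0,\gamma L_0]$. Then $\gamma^{-m_s}u'L\in J$ for every $\alpha'$.

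If $\delta_j$ runs from $\partial_s$ to $\partial_t$, put $v_j=\gamma^{-m_s}u_j\gamma^{m_t}$. By the preceding paragraph, $v_j^{\pm1}L\in J$. The element $v_j$ is represented by the image of $\delta_j$ under a product of Dehn twists about $\partial_+$ and $\partial_-$, which is again a simple arc. So $v_j\in\Vcal$ by Lemma \ref{blocking}. The next arc $\delta_{j+1}$ starts on $\partial_{-t}$. When \eqref{eq:word} is rewritten in terms of the $v_j$, the factor between $\psi(v_j)$ and $\psi(v_{j+1})$ is therefore
$$\psi(\gamma)^{-m_t}z^{\epsilon_j}\psi(\gamma)^{m_{-t}}=\bigl(z\psi(\gamma)^{m_--m_+}\bigr)^{\epsilon_j},$$
with indices read cyclically. We take $m=m_--m_+$.
\end{proof}

\subsection{A substitution}\label{sect:4.3}
Let $H$ be the free group on $a,b,c_2,\dots,c_{g-2}$, which has rank $g-1\geq2$. Put $\omega=a^3b^3$. For an integer $M\geq1$, let $\phi=\phi_M:\pi_1Q\to H$ fix the generators of $H$ and send $c_1$ to $\omega^M$. We write $|w|$ for reduced word length.

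\begin{lemma}\label{substitution}
If $M$ is sufficiently large, then $|\phi(w)|\geq|w|$ for every $w\in\pi_1Q$ that avoids $\omega$.
\end{lemma}

\begin{proof}
Write $w=u_0c_1^{e_1}u_1\cdots c_1^{e_r}u_r$ in reduced form, with $u_i\in H$ and $e_i\neq0$, and with $u_i\neq1$ for $0<i<r$. Each $u_i$ avoids $\omega$, so at most five of its letters cancel against a power of $\omega$ placed on either side of it.

Two neighboring powers of $\omega$ can therefore cancel against each other only across a word $u_i$ of length at most ten. There are finitely many such words, and none of them lies in $\langle\omega\rangle$. Since $\omega$ is not a proper power, none of them sends a point of $\{\omega^{\pm\infty}\}$ into $\{\omega^{\pm\infty}\}$. So the cancellation across such a word is bounded independently of the exponents.

We conclude that there is a constant $D$, independent of $M$ and $w$, which bounds the number of letters lost at each end of each block $\omega^{Me_i}$. Suppose that $6M>4D$. Then the middle of each block survives. Every cancelling pair contains a letter from a block, so
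$$|\phi(w)|\geq\sum|u_i|+6M\sum|e_i|-4Dr\geq|w|.\qedhere$$
\end{proof}

From now on, $M$ is as in Lemma \ref{substitution}. We put
$$\bar\gamma=\phi(\gamma)=aba^{-1}b^{-1}\omega^{2M}c_2^2\cdots c_{g-2}^2,$$
which is nontrivial because $\gamma$ avoids $\omega$.

\begin{lemma}\label{image}
The set $\phi(\Vcal)$ does not accumulate at $\bar\gamma^{\pm\infty}\in\partial H$. None of its elements sends a point of $\{\bar\gamma^{\pm\infty}\}$ into $\{\bar\gamma^{\pm\infty}\}$.
\end{lemma}

\begin{proof}
We first show that $\gamma^iv\gamma^j$ avoids $\omega$ for all $v\in\Vcal$ and $i,j\in\Z$. Its reduced form consists of a prefix of $\gamma^i$, a subword of $v$, and a suffix of $\gamma^j$. Powers of $\gamma$ avoid both $a^2$ and $b^2$. An occurrence of $\omega^{\pm1}$ would therefore have at most its first letter in the prefix and at most its last letter in the suffix. Then $v$ would contain $(a^2b^2)^{\pm1}$, which it does not.

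By Lemma \ref{descent}(2), the geodesic from $\gamma^i$ to $v$ in the Cayley tree of $\pi_1Q$ passes within a bounded distance of $1$, uniformly in $i\in\Z$ and $v\in\Vcal$. All subwords of its label avoid $\omega$. As $\phi$ is Lipschitz, Lemma \ref{substitution} shows that its image is a quasigeodesic with uniform constants. By stability of quasigeodesics, the geodesic from $\bar\gamma^i$ to $\phi(v)$ in the Cayley tree of $H$ also passes within a bounded distance of $1$. This proves the first assertion.

An element of a free group which sends a point of $\{\bar\gamma^{\pm\infty}\}$ into $\{\bar\gamma^{\pm\infty}\}$ commutes with $\bar\gamma$. If $\phi(v)$ did so, Lemma \ref{substitution} would give
$$|\gamma^iv\gamma^{-i}|\leq|\phi(\gamma^iv\gamma^{-i})|=|\phi(v)|$$
for all $i$. But $v\notin\langle\gamma\rangle$ and $\gamma$ is not a proper power, so the elements $\gamma^iv\gamma^{-i}$ are distinct. This is a contradiction.
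\end{proof}

\subsection{A criterion}\label{sect:4.4}
Let $\Lambda$ be a group with homomorphisms $\sigma_i:\Lambda\to\SL_2(\K_i)$ for $i=1,2$, where $\K_1$ and $\K_2$ are local fields. Let $\iota:H\to\Lambda$ be a homomorphism such that both $\sigma_i\circ\iota$ are Schottky, and put $h=\iota(\bar\gamma)$. If $y\in\Lambda$ commutes with $h$, then $\sigma_i(y)$ acts on the attracting eigenline of $\sigma_i(h)$ by a scalar $\lambda_i(y)$. The formula
$$\ell(y)=\bigl(\log|\lambda_1(y)|,\ \log|\lambda_2(y)|\bigr)$$
defines a homomorphism from the centralizer of $h$ to $\R^2$.

\begin{proposition}\label{twoplaces}
Suppose that $z_0\in\Lambda$ commutes with $h$, and that $\ell(z_0)$ and $\ell(h)$ are linearly independent over $\R$. Put $\psi=\iota\circ\phi$ and $z=z_0^n$. For all large $n$, the homomorphism $\rho=\rho_{\psi,z}:\pi_1\Sigma\to\Lambda$ is simply faithful and not injective.
\end{proposition}

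\begin{proof}
The element $c_1^2\omega^{-2M}\in\pi_1Q$ is nontrivial and preserves orientation. So it lies in $\pi_1Y\leq\pi_1\Sigma$. It is killed by $\phi$, and hence $\rho$ is not injective.

Fix $i\in\{1,2\}$, and let $H$ act on $\P^1(\K_i)$ through $\sigma_i\circ\iota$. Let $\xi$ be the associated boundary map, and let $\Phi_i=\xi(\{\bar\gamma^{\pm\infty}\})$. We claim that $\Phi_i$ has a neighborhood $U_i$ such that
\begin{equation}\label{eq:disjoint}
wU_i\cap U_i=\emptyset\quad\text{for all }w\in\phi(\Vcal).
\end{equation}
If not, there are $w_l\in\phi(\Vcal)$ and points $x_l\to x\in\Phi_i$ with $w_lx_l\to x'\in\Phi_i$. If $(w_l)$ has a constant subsequence $w$, then $wx=x'$. This contradicts the second assertion of Lemma \ref{image}, because $\xi$ is injective and equivariant. Otherwise we may assume that $w_l\to\alpha$ and $w_l^{-1}\to\beta$ in $\partial H$. Since $\Vcal=\Vcal^{-1}$, the first assertion of Lemma \ref{image} shows that neither $\xi(\alpha)$ nor $\xi(\beta)$ lies in $\Phi_i$. Then $x\neq\xi(\beta)$, so $w_lx_l\to\xi(\alpha)\notin\Phi_i$. This contradiction proves the claim.

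By (L), there is $R>0$ such that $\sigma_i(y)^{\pm1}(\P^1\setminus U_i)\subsetneq U_i$ whenever $y$ commutes with $h$ and $\bigl|\log|\lambda_i(y)|\bigr|>R$. For all large $n$, the line $n\ell(z_0)+\R\ell(h)$ misses the square $[-R,R]^2$. Fix such an $n$, and let $\delta$ be an essential simple closed curve.

Suppose first that $\delta$ can be isotoped off $C$. By Lemmas \ref{blocking} and \ref{substitution}, the element $\rho(\delta)$ is conjugate to $\iota(w)$ for some $w\neq1$ in $H$. So it has infinite order.

Otherwise, write $\rho(\delta)$ as in Lemma \ref{descent}(3), with $y=z_0^nh^m$. Since $\ell(y)\notin[-R,R]^2$, there is an $i$ with $\bigl|\log|\lambda_i(y)|\bigr|>R$. By \eqref{eq:disjoint}, Lemma \ref{pingpong} applies to the action on $\P^1(\K_i)$, with all of its sets equal to $U_i$. So $\rho(\delta)$ again has infinite order.
\end{proof}

\subsection{Arithmetic groups}\label{sect:4.5}
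Let $\Lambda\leq B^1$ be $S$-arithmetic, and let $\nu_1,\nu_2\in S$ be distinct places at which $B$ splits. They give embeddings $\sigma_i:B^1\to\SL_2(K_{\nu_i})$.

\begin{lemma}\label{units}
Let $E\subset B$ be a separable quadratic field extension of $K$ in which each $\nu_i$ splits into two places $\nu_i'$ and $\nu_i''$. Then the vectors $(\log|y|_{\nu_1'},\log|y|_{\nu_2'})$, for $y\in\Lambda\cap E$, span $\R^2$.
\end{lemma}

\begin{proof}
Let $S_E$ be the set of places of $E$ over $S$. By the $S$-unit theorem \cite[Chapter IV]{weil}, the vectors of normalized logarithmic absolute values of the $S_E$-units $e$ span the hyperplane of $\R^{S_E}$ on which the coordinates sum to zero. The element $y=e/\bar e$ has norm one, and
$$\log|y|_{\nu_i'}=\log|e|_{\nu_i'}-\log|e|_{\nu_i''}.$$
These two linear forms are independent on the hyperplane. It remains to see that some positive power of $y$ lies in $\Lambda$. An $\Ocal_S$-order of $B$ meets $E$ in an $\Ocal_S$-order of $E$, and the units of the latter have finite index in the group of $S_E$-units. The assertion follows.
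\end{proof}

\begin{thm}{\ref{theorem3}}
Let $\Lambda\leq B^1$ be an $S$-arithmetic group of rank at least two. If $g\geq3$, there is a noninjective simply faithful homomorphism $\pi_1\Sigma\to\Lambda$.
\end{thm}

\begin{proof}
We shall construct $\iota:H\to\Lambda$ which is Schottky at $\nu_1$ and $\nu_2$, and for which $K[h]$ is a field, where $h=\iota(\bar\gamma)$. This suffices. Indeed, $h$ is then loxodromic at both places, so the field $K[h]$ is separable and both places split in it. Lemma \ref{units} provides $z_0\in\Lambda\cap K[h]$ with $\ell(z_0)\notin\R\ell(h)$, and Proposition \ref{twoplaces} applies.

We first choose $M$ and auxiliary elements $s_1,\dots,s_{g-1}\in\Lambda$. If $B$ is a division algebra, then $K[h]$ is automatically a field. We take all $s_j=1$, and any $M$ as in Lemma \ref{substitution}.

Suppose instead that $B=M_2(K)$. Passing to a finite index subgroup, we may assume that $\Lambda\leq\SL_2(\Ocal_S)$. The upper and the lower unipotent matrices in $\Lambda$ give two finite index subgroups of the additive group $\Ocal_S$. By the Chinese remainder theorem, each of these surjects onto $\Ocal_S/\qf$ for all but finitely many primes $\qf$. So there is a prime $\qf$, with residue field $\F_q$ of order $q>3$, such that $\Lambda$ surjects onto $\SL_2(\F_q)$. Among the $q+1$ elements $\mu\in\F_{q^2}$ with $\mu^{q+1}=-1$, choose one with $\mu^4\neq1$. Then $\mu-\mu^{-1}=\mu+\mu^q$ lies in $\F_q$. Choose $s_1,s_2\in\Lambda$ with
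$$s_1\equiv\begin{bmatrix}1&\mu-\mu^{-1}\\0&1\end{bmatrix},\quad s_2\equiv\begin{bmatrix}1&0\\1&1\end{bmatrix}\pmod{\qf}.$$
Modulo $\qf$, their commutator has trace $\mu^2+\mu^{-2}$. Since $(\mu^2)^q=\mu^{-2}\neq\mu^2$, its characteristic polynomial is irreducible over $\F_q$. Put $s_j=1$ for $j\geq3$, and take $M$ to be a large multiple of the order of $\SL_2(\F_q)$.

We now treat both cases together. By weak approximation, $B$ contains an element whose reduced characteristic polynomial has distinct roots in $K_{\nu_1}$ and in $K_{\nu_2}$, and is irreducible over a third completion. Applying Lemma \ref{units} to the field that it generates, we obtain $e\in\Lambda$ which is loxodromic at both places. At either place, write $e^+$ and $e^-$ for its attracting and repelling points. Consider the condition on $x_1,\dots,x_{g-1}\in\GL_2(K_{\nu_i})$ that the $2g-2$ points
$$x_je^+,\quad s_j^{-1}x_je^-\qquad(1\leq j\leq g-1)$$
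be distinct. This condition is open, and it can be met because $\GL_2$ acts doubly transitively on $\P^1$. By weak approximation, some $x_1,\dots,x_{g-1}\in B^\times$ satisfy it at both places.

The group $B^\times$ commensurates $\Lambda$, so $x_jex_j^{-1}$ has a positive power $e_j$ in $\Lambda$. When $B=M_2(K)$, we also require $e_j\equiv1\pmod{\qf}$. At both places, the sequence $(e_j^ns_j)_n$ contracts from $s_j^{-1}x_je^-$ to $x_je^+$. Let $\iota$ send the generators $a,b,c_2,\dots,c_{g-2}$ to $e_1^ns_1,\dots,e_{g-1}^ns_{g-1}$. For large $n$, Lemma \ref{schottky} shows that $\iota$ is Schottky at both places. When $B=M_2(K)$, our choices give
$$h\equiv s_1s_2s_1^{-1}s_2^{-1}\pmod{\qf}.$$
The characteristic polynomial of $h$ is thus irreducible, and $K[h]$ is a field.
\end{proof}

\subsection{Application}
We combine Theorem \ref{theorem3} with the known positive results.

\begin{proof}[Proof of Corollary \ref{corollary4}]
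In rank at least two, the conjecture fails by Theorem \ref{theorem3}. In rank zero, $\Lambda$ is finite and hence trivial. In rank one, $\Lambda$ is a torsion-free discrete subgroup of $\SL_2(K_\nu)$, where $\nu$ is the split place. If $\nu$ is finite, then $\Lambda$ is free by Ihara's theorem \cite[II.1.5]{serre}. If $\nu$ is real, then $\Lambda$ is free or is the group of a closed orientable surface.

For closed orientable surface groups, the conjecture is Gabai's theorem \cite{gabai}. A homomorphism from $\pi_1\Sigma$ to a free group is induced by a map to a graph, which we may take to be transverse to the midpoints of the edges. The preimage of the midpoints consists of simple closed curves in the kernel. If all of these are inessential, the homomorphism is trivial. In either case, an essential simple closed curve is killed.
\end{proof}

\section{Further remarks}\label{sect:5}
\subsection{An example in genus two}
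For odd $p$ and $k=0$, one may take $n=1$ in the proof of Theorem \ref{theorem2}. To see this, let $U_i\subset\P^1(\Q_p)$ be the residue class of $x_i$ modulo $p$. The three classes are distinct. Modulo $p$, the matrix $\psi(\gamma_j)$ fixes only $x_j$. This gives the disjointness used in the proof of Proposition \ref{oneplace} for all the types \eqref{eq:types}. The maps $x\mapsto x\pm1/p$ send $\Z_p=\P^1\setminus U_1$ properly into $U_1$. The other two cases are conjugate to this one under $\SL_2(\Z)$.

In genus two, the surface $\Sigma$ is the double of $P$, and
$$\pi_1\Sigma=\langle\gamma_1,\gamma_2,\beta_1,\beta_2\mid\gamma_1\gamma_2=\beta_1\gamma_1\beta_1^{-1}\beta_2\gamma_2\beta_2^{-1}\rangle.$$
With the matrices \eqref{eq:nil}, the formulas
$$\rho(\gamma_i)=1+2N_i,\qquad\rho(\beta_i)=\bigl(1+\tfrac13N_3\bigr)\bigl(1-\tfrac13N_i\bigr)\qquad(i=1,2)$$
therefore define a noninjective simply faithful representation into $\SL_2(\Z[1/3])$.

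\subsection{Limits of the method}
The proof of Theorem \ref{theorem3} needs $H$ to be nonabelian, so it does not cover genus two. Nothing in this paper decides the conjecture for hyperbolic three-manifolds. In a Kleinian group, the centralizer of a loxodromic element is virtually cyclic, and so the element $z_0$ of Proposition \ref{twoplaces} is not available for such an element. Our results do show that a proof for arithmetic three-manifolds cannot rest on the algebraicity or the integrality of traces alone.

\begin{thebibliography}{99}

\bibitem{baumslag} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962), 423--438.

\bibitem{calegari} D. Calegari, \emph{Certifying incompressibility of noninjective surfaces with scl}, Pacific J. Math. 262 (2013), 257--262.

\bibitem{cm} D. Cooper and J. F. Manning, \emph{Non-faithful representations of surface groups into $SL(2,\C)$ which kill no simple closed curve}, Geom. Dedicata 177 (2015), 165--187.

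\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{flss} D. Fisher, M. Larsen, R. Spatzier and M. Stover, \emph{Character varieties and actions on products of trees}, Israel J. Math. 225 (2018), 889--907.

\bibitem{fhs} M. Freedman, J. Hass and P. Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. 14 (1982), 385--391.

\bibitem{gabai} D. Gabai, \emph{The simple loop conjecture}, J. Differential Geom. 21 (1985), 143--149.

\bibitem{hass} J. Hass, \emph{Minimal surfaces in manifolds with $S^1$ actions and the simple loop conjecture for Seifert fibered spaces}, Proc. Amer. Math. Soc. 99 (1987), 383--388.

\bibitem{kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{kra} I. Kra, \emph{Horocyclic coordinates for Riemann surfaces and moduli spaces. I}, J. Amer. Math. Soc. 3 (1990), 499--578.

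\bibitem{louder} L. Louder, \emph{Simple loop conjecture for limit groups}, Israel J. Math. 199 (2014), 527--545.

\bibitem{ms} S. Maloni and C. Series, \emph{Top terms of polynomial traces in Kra's plumbing construction}, Algebr. Geom. Topol. 10 (2010), 1565--1607.

\bibitem{mann} K. Mann, \emph{A counterexample to the simple loop conjecture for $\PSL(2,\R)$}, Pacific J. Math. 269 (2014), 425--432.

\bibitem{minsky3} Y. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996), 249--286.

\bibitem{minsky} Y. Minsky, \emph{Short geodesics and end invariants}, RIMS K\=oky\=uroku 1153 (2000), 1--19.

\bibitem{minsky2} Y. Minsky, \emph{On dynamics of $\mathrm{Out}(F_n)$ on $\PSL_2(\C)$ characters}, Israel J. Math. 193 (2013), 47--70.

\bibitem{rw} J. H. Rubinstein and S. Wang, \emph{$\pi_1$-injective surfaces in graph manifolds}, Comment. Math. Helv. 73 (1998), 499--515.

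\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem{weil} A. Weil, \emph{Basic number theory}, third edition, Springer, 1974.

\bibitem{zemke} D. Zemke, \emph{The simple loop conjecture for 3-manifolds modeled on Sol}, Algebr. Geom. Topol. 16 (2016), 3051--3071.

\end{thebibliography}
\end{document}
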